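\documentclass[10pt]{amsart}
\allowdisplaybreaks
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\disk}{disk}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fr}{\mathfrak{r}}
\numberwithin{equation}{section}

\title[Sharp expansions of holonomy]{Sharp expansions of holonomy and the best choice of gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C29, 41A99, 53C17}
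\keywords{asymptotic expansion of holonomy, radial gauge, optimal gauge, sub-Riemannian geometry, singular points}

\begin{document}

\begin{abstract}
We find the exact order to which the holonomy of a short loop can be approximated by an integral of curvature, or by iterated integrals of a given length. The result holds for every connection and at every point of a Riemannian or sub-Riemannian manifold, singular points included. We also construct a gauge whose error is as small as possible at all scales, up to a fixed rescaling of length and a factor depending only on the dimension of the structure group.
\end{abstract}

\maketitle

\section{Introduction}
Consider a connection $\omega$ with curvature $\Omega$ on a principal bundle $G\to P\to M$, and let $\fg$ be the Lie algebra of $G$. If $G$ is abelian, the logarithm of the holonomy of a small loop is minus the flux of $\Omega$ through the loop. For other groups this is an approximation, whose quality depends on the gauge in which $\Omega$ is written. It is used in the study of locomotion \cite{HC11,BRH22} and in lattice gauge theory \cite{Chr13}.

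The best general estimate known to us is that of Grong and Pansu \cite{GP17}. Suppose that the first covariant derivative of $\Omega$ which is nonzero at $x\in\R^n$ has order $m_\Omega(x)-2$. They prove that in the radial gauge, the error for a loop $\gamma$ at $x$ of length $\ell(\gamma)$ is $O(\ell(\gamma)^{2m_\Omega(x)})$. They also point to the question of which gauge is best. We show that the true exponent is decided by commutators.

\begin{theorem}\label{th:Euclid}
For $x\in\R^n$, let $\kappa(x)$ be the least value of $4+i+j$ such that, at $x$, some component of $\nabla^i\Omega$ does not commute with some component of $\nabla^j\Omega$. Suppose that $\kappa(x)<\infty$, and let $\disk(\gamma)$ be the cone over $\gamma$ with vertex $x$.
\begin{enumerate}[\rm (a)]
\item If $\sigma$ is the radial gauge with $\sigma(x)=p$, then all short loops at $x$ satisfy
$$\Big|\log\Hol_p^\omega(\gamma)+\int_{\disk(\gamma)}\sigma^*\Omega\Big|\le C\ell(\gamma)^{\kappa(x)}.$$
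\item No gauge gives a larger exponent. There is $c>0$ such that for every small $r$, some loop $\gamma$ at $x$ with $\ell(\gamma)\le r$ satisfies
$$\Big|\log\Hol_p^\omega(\gamma)+\int_{\disk(\gamma)}\alpha\Big|\ge c\,r^{\kappa(x)}\qquad\text{for all $\fg$-valued two-forms $\alpha$.}$$
\end{enumerate}
If $\kappa(x)=\infty$, then {\rm (a)} holds with every finite exponent.
\end{theorem}

We always have $\kappa\ge 2m_\Omega$, and the difference can be arbitrarily large. In the plane, $\kappa\ge5$ for every connection.

On a sub-Riemannian manifold $(M,D,g)$, the results of \cite{GP17} concern regular points. We need no such assumption. Let $(n_1,n_2,\dots)$ be the growth vector at $x$, and let $\nu_j$ be the dimension of the free nilpotent Lie algebra of step $j$ on $n_1$ generators. Put
\begin{equation}\label{mu}
\mu_1=\min\{j:\nu_j-n_j\ge1\},\qquad \mu_2=\min\{j:\nu_j-n_j\ge2\}.
\end{equation}

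\begin{theorem}\label{th:SR}
Let $x$ be any point of a sub-Riemannian manifold, and let $\kappa(x)$ be the number $\kappa_1$ of \eqref{kappa}. There is an explicit connection $\tilde\omega$ near $x$, equal to $\omega$ along $D$, with the following property. In any privileged coordinates, Theorem~\ref{th:Euclid} holds for horizontal loops if we use the curvature and the radial gauge of $\tilde\omega$. The minimum of $\kappa(x)$ over all bundles and connections is $\mu_1+\mu_2$.
\end{theorem}

At regular points, the exponent obtained for all connections in \cite[Section~5]{GP17} is $2\mu_1$. It is therefore sharp exactly when $\mu_1=\mu_2$. On an Engel manifold, for instance, it improves from $6$ to $7$. Sections~\ref{sec:Radial} and~\ref{sec:Growth} contain the proofs. They also give the sharp remainder for expansions by iterated integrals of any length $q$, where the exponent valid for all connections is $q\mu_1+\mu_2$.

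These theorems settle the exponent, but they do not identify the best gauge. Their constants depend on the connection, and the radial gauge can be worse than another gauge by an arbitrarily large factor, see Section~\ref{sec:RadialBad}. Our last theorem removes this dependence. We call a norm on $\fg$ \emph{admissible} if $|[u,v]|\le|u||v|$ and $\exp$ is injective on the open unit ball. A large multiple of any norm is admissible. Write
$$K(r)=\sup\big\{\,|[\log\Hol_p^\omega(\gamma),\log\Hol_p^\omega(\gamma')]| : \ell(\gamma)\le r,\ \ell(\gamma')\le r\big\}.$$

\begin{theorem}\label{th:Best}
There are absolute constants $c,C>0$ with the following property. Let $M$ be any Riemannian or sub-Riemannian manifold, let $N=\dim G$, and give $\fg$ an admissible norm. Assume that $|\log\Hol_p^\omega(\gamma)|\le c/N$ for all horizontal loops at $x$ of length at most $r_0$. Then there is a continuous gauge $\sigma$ on the ball of radius $r_0/6$ about $x$, smooth away from $x$ and with $\sigma(x)=p$, such that
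\begin{equation}\label{BestUpper}
\Big|\log\Hol_p^\omega(\gamma)+\int_\gamma\sigma^*\omega\Big|\le CN^2K\big(6\ell(\gamma)\big)\qquad\text{whenever }\ell(\gamma)\le r_0/6.
\end{equation}
Conversely, for every $r\le r_0$ and every gauge $\tau$,
\begin{equation}\label{BestLower}
\sup_{\ell(\gamma)\le r}\Big|\log\Hol_p^\omega(\gamma)+\int_\gamma\tau^*\omega\Big|\ge\frac12K(r/4).
\end{equation}
For $M=\R^n$, both statements also hold with $\int_{\disk(\gamma)}\sigma^*\Omega$ and $\int_{\disk(\gamma)}\tau^*\Omega$ in place of the line integrals.
\end{theorem}

Neither the geometry of $M$, nor its dimension, nor any bound on $\Omega$ enters the constants. The proof is in Section~\ref{sec:Best}. We do not determine the best numerical constants or the best power of $N$, but Section~\ref{sec:Dimension} shows that $N^2$ cannot be replaced by $o(N^{1/3})$.

Several of our tools are classical. The expansion in a given gauge is the Magnus series, in the form of \cite{Che57,MP70,Str87}. The spaces that define $\kappa$ filter Ozeki's infinitesimal holonomy algebra \cite{Oze56} and its horizontal analogue. The idea of changing $\omega$ off $D$ comes from \cite{FGR97,CGJK15,GP17}. The gauge in Theorem~\ref{th:Best} combines an infimum in the style of McShane \cite{McS34} with a center of mass in the style of Grove and Karcher \cite{GK73}.

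\section{Iterated integrals and commutators of loops}\label{sec:Loops}

\subsection{Conventions}
Let $(M,D,g)$ be a connected sub-Riemannian manifold of dimension $n\ge2$, where $D$ is a bracket-generating subbundle of rank $n_1$. We allow $D=TM$. Let $\pi:P\to M$ be a principal $G$-bundle with a smooth connection $\omega$, and fix $x\in M$ and $p\in P_x$. We write $\sfd$ for the Carnot--Carath\'eodory distance and $B(r)$ for the open ball of radius $r$ about $x$.

Unless we say otherwise, curves in $M$ are horizontal and are parametrized on $[0,1]$ with constant speed. Loops are based at $x$. Parallel transport along $\gamma$ is denoted by $T_\gamma$, so that $T_\gamma p=p\cdot\Hol(\gamma)$ for a loop, where $\Hol=\Hol_p^\omega$. The product $\gamma'\gamma$ is $\gamma$ followed by $\gamma'$, which makes $\Hol$ multiplicative.

We fix an admissible norm on $\fg$ and let $\log$ be the inverse of $\exp$ on the open unit ball. With the notation $[u_0,\dots,u_q]=[u_0,[u_1,\dots,[u_{q-1},u_q]\dots]]$ for $q\ge1$, define
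\begin{align*}
H(r)&=\{\log\Hol(\gamma):\ell(\gamma)\le r\},\\
K_q(r)&=\sup\{|[u_0,\dots,u_q]|:u_0,\dots,u_q\in H(r)\},
\end{align*}
for those $r$ for which all the logarithms exist. Then $H(r)=-H(r)$ and $K_1=K$.

\subsection{The expansion in a given gauge}
Let $\sigma$ be a gauge with $\sigma(x)=p$, let $\gamma$ be a loop, and put $u(t)=-\sigma^*\omega(\dot\gamma(t))$. Then $\Hol(\gamma)=a(1)$, where $\dot a\,a^{-1}=u$ and $a(0)=1$. Let $\Lambda_k(u)$ be the terms of the Magnus series \eqref{Magnus}, and set
$$F_q^\sigma(\gamma)=-\sum_{k=1}^q\Lambda_k(u),\qquad\text{so that}\qquad F_1^\sigma(\gamma)=\int_\gamma\sigma^*\omega.$$
By Lemma~\ref{lemma:Magnus}, if $\int_0^1|u|\le\frac12$, then
\begin{equation}\label{Remainder}
|\log\Hol(\gamma)+F_q^\sigma(\gamma)|\le\int_{[0,1]^{q+1}}|[u(t_0),\dots,u(t_q)]|\,dt.
\end{equation}

\subsection{An obstruction}
Write $(\gamma,\gamma')=\gamma\gamma'\gamma^{-1}\gamma'^{-1}$. A \emph{$q$-commutator} is a loop of the form $(\gamma_0,(\gamma_1,\dots,(\gamma_{q-1},\gamma_q)\dots))$. It consists of $l_q=3\cdot2^q-2$ pieces $\gamma_i^{\pm1}$.

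\begin{definition}
A $\fg$-valued function of loops has \emph{degree at most $q$} if it vanishes on the $q$-commutators in its domain.
\end{definition}

Functions that are additive and change sign under reversal have degree at most $1$. Examples are line integrals of one-forms and integrals of two-forms over radial disks. More generally, every linear combination of iterated integrals of lengths $1,\dots,q$ has degree at most $q$. Indeed, by Chen's identity \cite{Che57} these integrals are the components of a multiplicative map into a nilpotent group of step $q$. In particular, $F_q^\tau$ has degree at most $q$ in every gauge $\tau$.

\begin{lemma}\label{lemma:Obstruction}
Assume that $|u|\le\frac12l_q^{-q-2}$ for all $u\in H(r)$. Then the supremum of $|\log\Hol(\gamma)|$, over the $q$-commutators $\gamma$ of loops of length at most $r$, is at least $\frac12K_q(r)$.
\end{lemma}

\begin{proof}
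Let $u_i=\log\Hol(\gamma_i)$. Then $\Hol(\gamma)$ is the iterated group commutator of the $\exp u_i$. It equals $a(1)$ for a function $u$ which takes the values $\pm l_qu_i$ on $l_q$ intervals of equal length. If we replace each $u_i$ by $su_i$, the logarithm of this commutator is $s^{q+1}[u_0,\dots,u_q]+O(s^{q+2})$. Hence $\Lambda_k(u)=0$ for $k\le q$ and $\Lambda_{q+1}(u)=[u_0,\dots,u_q]$. Lemma~\ref{lemma:Magnus} gives
$$\big|\log\Hol(\gamma)-[u_0,\dots,u_q]\big|\le l_q^{q+2}\max_i|u_i|\,K_q(r)\le\tfrac12K_q(r).$$
Now take the supremum over $\gamma_0,\dots,\gamma_q$.
\end{proof}

\section{The radial gauge at regular and singular points}\label{sec:Radial}

\subsection{A filtration of the holonomy algebra}
Let $X_1,\dots,X_{n_1}$ be an orthonormal frame of $D$ near $x$, with $\omega$-horizontal lifts $Y_1,\dots,Y_{n_1}$. Let $\ff$ be the free Lie algebra on $e_1,\dots,e_{n_1}$, viewed inside the free associative algebra. Let $\ff_j$ consist of its elements of degree at most $j$. For a noncommutative polynomial $R$, we obtain operators $X_R$ and $Y_R$ by substituting $X_i$ and $Y_i$ for $e_i$. If $R\in\ff$, then $Y_R$ is a $G$-invariant vector field which projects to $X_R$. Define
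$$D_x^j=\{X_R(x):R\in\ff_j\},\qquad \fr_j=\{R\in\ff_j:X_R(x)=0\}.$$
Thus $\dim D^j_x=n_j$ and $\dim\fr_j=\nu_j-n_j$. The spaces
$$\fh_j=\{\omega(Y_R(p)):R\in\fr_j\}\subseteq\fg$$
increase with $j$, and $\fh_0=\fh_1=0$. They describe the vertical vectors in the flag at $p$ of the lift of $D$, so they do not depend on the frame. Put
\begin{equation}\label{kappa}
\kappa_q=\min\{j_0+\dots+j_q:[\fh_{j_0},\dots,\fh_{j_q}]\ne0\},\qquad\min\emptyset=\infty.
\end{equation}

Choose Lie monomials $I_1,\dots,I_n$ of degrees $w_1\le\dots\le w_n$, with $I_i=e_i$ for $i\le n_1$, such that $\{X_{I_i}(x):w_i\le j\}$ is a basis of $D_x^j$ for each $j$. Write $Z_i=X_{I_i}$ and $W_i=Y_{I_i}$. The $Z_i$ form a frame near $x$, with dual coframe $\theta^i$. Let $\tilde\omega$ be the connection near $x$ whose horizontal spaces are spanned by $W_1,\dots,W_n$, and let $\tilde\Omega$ be its curvature. Since $W_i=Y_i$ for $i\le n_1$, the connections $\omega$ and $\tilde\omega$ agree along $D$.

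\subsection{Privileged coordinates}
Given coordinates $z$ centered at $x$, let
$$\delta_s(z)=(s^{w_1}z_1,\dots,s^{w_n}z_n),\qquad S=\sum_iw_iz_i\partial_{z_i},\qquad\disk(\gamma)(s,t)=\delta_s\gamma(t).$$
The Taylor expansion $\delta_s^*\alpha\sim\sum_js^j\alpha^{(j)}$ defines the homogeneous components of a function or form $\alpha$. They satisfy $\mathcal L_S\alpha^{(j)}=j\alpha^{(j)}$. We say that $\alpha$ has \emph{weight $\ge m$} if $\alpha^{(j)}=0$ for $j<m$. A vector field $X$ has weight $\ge m$ if each $Xz_i$ has weight $\ge w_i+m$. Weights add under products, contractions and brackets.

Privileged coordinates exist at every point, regular or not. They have the following properties, see \cite[Sections 4, 5 and 7]{Bel96} or \cite[Chapter 2]{Jea14}.
\begin{enumerate}[\rm (i)]
\item Sections of $D$ have weight $\ge-1$.
\item Near $x$, the functions $\sfd(x,\cdot)$ and $\sum_i|z_i|^{1/w_i}$ are comparable. In particular, a function of weight $\ge m$ is $O(\sfd(x,\cdot)^m)$.
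\end{enumerate}
We fix such coordinates. By (i), $X_R$ has weight $\ge-m$ for $R\in\ff_m$. In particular, the entry $Z_iz_k$ has weight $\ge w_k-w_i$. By Cramer's rule $\theta^i(\partial_{z_k})$ has weight $\ge w_i-w_k$, so $\theta^i$ has weight $\ge w_i$.

The \emph{radial gauge} $\sigma$ of $\tilde\omega$ is obtained by transporting $p$ with $\tilde\omega$ along the paths $s\mapsto\delta_sz$, $0\le s\le1$, which need not be horizontal. It is smooth, and $\sigma^*\tilde\omega(S)=0$.

\begin{theorem}\label{th:Order}
Let $\sigma$ be the radial gauge of $\tilde\omega$ and let $q\ge1$.
\begin{enumerate}[\rm (a)]
\item We have $F_1^\sigma(\gamma)=\int_{\disk(\gamma)}\sigma^*\tilde\Omega$. For every integer $m\le\kappa_q$,
$$\Hol=\exp\big(-F_q^\sigma+O(\ell^m)\big).$$
\item If $\kappa_q<\infty$, there is $c>0$ such that for every small $r$, some loop $\gamma$ with $\ell(\gamma)\le r$ satisfies $|\log\Hol(\gamma)+F(\gamma)|\ge cr^{\kappa_q}$ for all $F$ of degree at most $q$.
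\end{enumerate}
\end{theorem}

\subsection{Two lemmas and the proof of Theorem~\ref{th:Order}}
\subsubsection{Components of the connection form}
Write $A=\sigma^*\tilde\omega$. Since $A(S)=0$, Cartan's formula gives
\begin{equation}\label{Cartan}
\mathcal L_SA=\iota_S\sigma^*\tilde\Omega.
\end{equation}

\begin{lemma}\label{lemma:Values}
For every $j$, the form $A^{(j)}$ takes its values in $\fh_j$.
\end{lemma}

\begin{proof}
For an equivariant function $b:P\to\fg$, let $b^\#$ be the corresponding vertical field. Then $[W_i,b^\#]=(W_ib)^\#$. For $R\in\ff$ put $b_R=\tilde\omega(Y_R)$, so that
$$Y_R=\sum_k\theta^k(X_R)W_k+b_R^\#.$$
Taking the bracket with $W_i$ and applying $\tilde\omega$, we get
$$W_ib_R=b_{[I_i,R]}-\sum_k\theta^k(X_R)\,b_{[I_i,I_k]}.$$
Since $\sigma$ is radial, $\sigma_*S=\sum_i\theta^i(S)W_i$. The functions $\beta_R=b_R\circ\sigma$ therefore satisfy
\begin{equation}\label{Recursion}
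S\beta_R=\sum_i\theta^i(S)\,\beta_{[I_i,R]}-\sum_{i,k}\theta^i(S)\,\theta^k(X_R)\,\beta_{[I_i,I_k]}.
\end{equation}

We claim that $\beta_R^{(j)}$ takes values in $\fh_{j+m}$ for all $m$ and all $R\in\ff_m$. We use induction on $j$. The element $\bar R=R-\sum_{w_k\le m}\theta^k(X_R)(x)\,I_k$ belongs to $\fr_m$, and $Y_{\bar R}(p)=b_R^\#(p)$. This is the case $j=0$.

Let $j\ge1$. Each term on the right of \eqref{Recursion} has the form $f\beta_{R'}$, where $R'\in\ff_{m'}$ and $f$ has weight $\ge\max\{1,m'-m\}$. Its component of weight $j$ is a sum of terms $f^{(l)}\beta_{R'}^{(j-l)}$ with $l\ge\max\{1,m'-m\}$. By induction, these take values in $\fh_{j-l+m'}\subseteq\fh_{j+m}$. The component of weight $j$ on the left is $j\beta_R^{(j)}$, so the claim follows.

Finally, $\tilde\Omega(W_i,W_k)=-\tilde\omega([W_i,W_k])$, and hence
$$\sigma^*\tilde\Omega=-\sum_{i<k}\beta_{[I_i,I_k]}\,\theta^i\wedge\theta^k.$$
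As $\theta^i\wedge\theta^k$ has weight $\ge w_i+w_k$, the claim shows that $(\sigma^*\tilde\Omega)^{(j)}$ takes values in $\fh_j$. By \eqref{Cartan} we have $jA^{(j)}=\iota_S(\sigma^*\tilde\Omega)^{(j)}$, and $A^{(0)}=0$.
\end{proof}

\subsubsection{Loops with prescribed holonomy}

\begin{lemma}\label{lemma:Realize}
Let $u\in\fh_j$ and $m\ge j$. For small $r>0$ there are loops $\gamma_r$ with $\ell(\gamma_r)=O(r)$ and $\log\Hol(\gamma_r)=r^ju+O(r^m)$.
\end{lemma}

\begin{proof}
Choose $R\in\fr_j$ with $\omega(Y_R(p))=u$, let $R_{(k)}$ be its part of degree $k$, and put $m'=w_nm$. To a control $v\in L^\infty([0,1],\R^{n_1})$ we attach the polynomial
$$\Sigma(v)=1+\sum_{k=1}^{m'}\sum_{i_1,\dots,i_k}\int_{t_1<\dots<t_k}v_{i_1}(t_1)\cdots v_{i_k}(t_k)\,dt\;e_{i_1}\cdots e_{i_k}.$$
This is the endpoint of the curve with control $v$ in the free nilpotent group of step $m'$. By the Chow--Rashevskii theorem, each compact subset of this group is reached by a bounded set of controls. We apply this to the elements $\exp(\sum_kr^{j-k}R_{(k)})$, $0\le r\le1$, and multiply the resulting controls by $r$. We obtain controls $v=O(r)$ such that $\Sigma(v)$ agrees with $\exp(r^jR)$ up to degree $m'$.

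Let $\xi$ solve $\dot\xi=\sum_iv_iY_i(\xi)$ with $\xi(0)=p$. For a smooth function $f$ on $P$, repeated use of the fundamental theorem of calculus gives
\begin{align*}
f(\xi(1))&=(Y_{\Sigma(v)}f)(p)+O(r^{m'})=\sum_{k=0}^{m'}\frac{r^{jk}}{k!}(Y_R^kf)(p)+O(r^{m'})\\
&=f(p\cdot\exp(r^ju))+O(r^{m'}).
\end{align*}
The second equality holds because a word of length greater than $m'$ occurs in $R^k$ only if $jk>m'$. The third holds because $t\mapsto p\cdot\exp(tu)$ is an integral curve of the invariant field $Y_R$.

By (ii), the point $\pi(\xi(1))$ is at distance $O(r^m)$ from $x$. We close up $\pi\circ\xi$ with a curve of length $O(r^m)$. This moves the endpoint of the lift by $O(r^m)$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{th:Order}}
Integration of \eqref{Cartan} gives $A=\int_0^1\delta_s^*(\iota_S\sigma^*\tilde\Omega)\,\frac{ds}s$. Since $A=\sigma^*\omega$ on $D$, this proves the formula for $F_1^\sigma$.

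If a one-form $\alpha$ has weight $\ge j\ge1$, then $\alpha(X_i)$ has weight $\ge j-1$. Along a short loop of length $\ell$ we thus have $\alpha(\dot\gamma)=O(\ell^j)$. By Lemma~\ref{lemma:Values}, the function $u=-A(\dot\gamma)$ splits as $u_1+\dots+u_m$, where $u_j=O(\ell^j)$ for all $j$ and $u_j(t)\in\fh_j$ for $j<m$. Insert this in \eqref{Remainder}. A bracket $[u_{j_0}(t_0),\dots,u_{j_q}(t_q)]$ vanishes if $j_0+\dots+j_q<m$, because $m\le\kappa_q$. All other brackets are $O(\ell^m)$. This proves (a).

For (b), choose $v_i\in\fh_{j_i}$ with $\sum_ij_i=\kappa_q$ and $[v_0,\dots,v_q]\ne0$. Lemma~\ref{lemma:Realize} with $m=\kappa_q+1$ shows that $K_q(r)\ge c'r^{\kappa_q}$ for some $c'>0$ and all small $r$. Now apply Lemma~\ref{lemma:Obstruction} with $r/l_q$ in place of $r$. \qed

\subsection{Proof of Theorem~\ref{th:Euclid}}
On $\R^n$ take $X_i=\partial_{z_i}$. Then $\tilde\omega=\omega$, $[Y_i,Y_k]=-\Omega_{ik}^\#$ and $[Y_i,b^\#]=(\nabla_ib)^\#$. Hence $\fh_j$ is spanned by the components at $p$ of $\nabla^i\Omega$ for $i\le j-2$. It follows that $\kappa_1=\kappa(x)$, and Theorem~\ref{th:Order} applies. \qed

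\section{The order determined by the growth vector}\label{sec:Growth}
By \eqref{mu}, $\mu_i$ is the least $j$ with $\dim\fr_j\ge i$. The next result, together with Theorem~\ref{th:Order}, proves Theorem~\ref{th:SR}.

\begin{theorem}\label{th:Growth}
Every connection satisfies $\kappa_q\ge q\mu_1+\mu_2$. There is a connection on $M\times\mathrm{SU}(2)$ for which equality holds for all $q$.
\end{theorem}

Fix linearly independent elements $R_1\in\fr_{\mu_1}$ and $R_2\in\fr_{\mu_2}$. Each $R\in\ff$ can be written uniquely as $R=\sum_iQ_ie_i$ in the free associative algebra. For a tuple $f=(f_1,\dots,f_{n_1})$ of smooth functions, put
$$L_f(R)=\sum_i(X_{Q_i}f_i)(x).$$

\begin{lemma}\label{lemma:Separate}
If $R\in\fr_{\mu_2}$ is nonzero, then $L_f(R)\ne0$ for some $f$.
\end{lemma}

\begin{proof}
Suppose not. Then each $Q_i$ has degree less than $\mu_2$, and $(X_{Q_i}\varphi)(x)=0$ for all functions $\varphi$. For $j<\mu_2$ we have $\fr_j\subseteq\R R_1$, so $\ff_j$ is spanned by those of $R_1,I_1,\dots,I_n$ that have degree at most $j$. By reordering factors, as in the Poincar\'e--Birkhoff--Witt theorem, we can therefore write $Q_i$ as a combination of monomials $R_1^{k_0}I_1^{k_1}\cdots I_n^{k_n}$.

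The monomials with $k_0>0$ give the zero functional at $x$, since $X_{R_1}(x)=0$. Those with $k_0=0$ give linearly independent functionals, namely the partial derivatives in the chart $t\mapsto e^{t_nZ_n}\circ\dots\circ e^{t_1Z_1}(x)$. Hence only monomials with $k_0>0$ occur. It follows that $R=R_1Q$, where $Q$ is nonzero and has no constant term.

The free associative algebra is the enveloping algebra of $\ff$. For the filtration by the number of factors from $\ff$, its graded algebra is the symmetric algebra of $\ff$, which has no zero divisors. So $R_1Q$ has filtration degree at least $2$. This contradicts $R\in\ff$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Growth}]
Suppose that $[u_0,\dots,u_q]\ne0$ with $u_i\in\fh_{j_i}$. Then all $u_i$ are nonzero, and $u_{q-1},u_q$ are linearly independent. Since $\dim\fh_j\le\dim\fr_j$, all $j_i$ are at least $\mu_1$ and one of them is at least $\mu_2$. This gives the inequality.

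By Lemma~\ref{lemma:Separate}, there are tuples $f^1,f^2$ with $L_{f^k}(R_l)=\delta_{kl}$. Let $E_1,E_2\in\mathfrak{su}(2)$ be linearly independent. Choose a connection whose form $A$ in the trivial gauge satisfies $A(X_i)=t(f_i^1E_1+f_i^2E_2)$ near $x$, and let $p=(x,1)$.

On sections of the associated bundle with fiber $\mathbb C^2$, the field $Y_i$ acts as $X_i+A(X_i)$. A vertical vector at $p$ on which $\omega$ takes the value $u$ acts as $-u$. Applying $Y_{R_l}$ to constant sections, we find
$$-\omega(Y_{R_l}(p))=t\sum_kL_{f^k}(R_l)E_k+O(t^2)=tE_l+O(t^2).$$
For small $t\ne0$ we thus have linearly independent elements $u_1\in\fh_{\mu_1}$ and $u_2\in\fh_{\mu_2}$. In $\mathfrak{su}(2)$ this implies $(\ad u_1)^qu_2\ne0$ for all $q$.
\end{proof}

\section{A gauge with universal constants}\label{sec:Best}
In this section, $C$ denotes absolute constants and $\eps=10^{-3}$. We prove the following extension of \eqref{BestUpper}, in which one gauge serves for all lengths and all $q$.

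\begin{theorem}\label{th:Uniform}
There is an absolute constant $c>0$ with the following property. Let $N=\dim G$, and assume that $|u|\le c/N$ for all $u\in H(r_0)$. Then there is a continuous gauge $\sigma$ on $B(r_0/6)$ with $\sigma(x)=p$, smooth away from $x$ and Lipschitz along horizontal curves, such that
$$|\log\Hol(\gamma)+F_q^\sigma(\gamma)|\le(CN)^{q+1}K_q\big(6\ell(\gamma)\big)$$
for all $q\ge1$ and all loops with $\ell(\gamma)\le r_0/6$.
\end{theorem}

We first construct a gauge at one scale, for an arbitrary admissible norm. We then choose a norm adapted to $H(r)$ at each scale $r$ and glue the resulting gauges.

\subsection{Cutoff functions}
The next lemma is a standard consequence of Friedrichs' commutator argument \cite{Fri44}.

\begin{lemma}\label{lemma:Cutoff}
Let $\mathcal E$ be a subbundle, with a metric, of the tangent bundle of a manifold. Let $f$ be a continuous function which is $L$-Lipschitz with respect to arc length along curves tangent to $\mathcal E$, where $L>0$. For $s<t$ there is a smooth function $\psi$ with values in $[0,1]$, equal to $1$ near $\{f\le s\}$ and to $0$ near $\{f\ge t\}$, such that $|d\psi(v)|\le2L|v|/(t-s)$ for $v\in\mathcal E$.
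\end{lemma}

\begin{proof}
Work in a chart with an orthonormal frame of $\mathcal E$. Let $Y$ be a unit combination of the frame with constant coefficients, so that $|Yf|\le L$ as a distribution. If $\varphi_\tau$ is a standard mollifier, then $Y(f*\varphi_\tau)-(Yf)*\varphi_\tau$ is the integral of $f(y')$ against the kernel
$$(Y(y)-Y(y'))\cdot\nabla\varphi_\tau(y-y')+(\operatorname{div}Y)(y')\,\varphi_\tau(y-y').$$
This kernel annihilates constants, has bounded $L^1$-norm and is supported in $|y-y'|\le\tau$. As $f$ is continuous, the difference tends to $0$ locally uniformly, and uniformly in the choice of $Y$.

Patch such mollifications $f_i$ by a locally finite partition of unity $\chi_i$. The function $\tilde f=\sum\chi_if_i$ has $d\tilde f=\sum\chi_i\,df_i+\sum(f_i-f)\,d\chi_i$. For any $\eta>0$ we can therefore arrange that $|\tilde f-f|\le\eta$ and that $|d\tilde f|\le L+\eta$ on $\mathcal E$. Take $\eta$ small and compose $\tilde f$ with a smooth step function.
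\end{proof}

\subsection{The gauge at one scale}

\begin{proposition}\label{prop:OneScale}
Let $\fk\subseteq\fg$ be a subalgebra with a norm such that $\|u\|\ge|u|$ and $\|[u,v]\|\le\|u\|\|v\|$. Assume that $H(3r)\subseteq\{u\in\fk:\|u\|\le\eps\}$. Then there is a smooth gauge $\sigma$ on $B(r)$ with the following properties.
\begin{enumerate}[\rm (a)]
\item If $\gamma$ joins $x$ to $y$ and $\ell(\gamma)<r$, then $\sigma(y)=T_\gamma p\cdot e^b$ with $b\in\fk$ and $\|b\|\le12\eps$.
\item For $v\in D$ we have $\sigma^*\omega(v)\in\fk$ and $\|\sigma^*\omega(v)\|\le CN|v|_g/r$.
\end{enumerate}
\end{proposition}

\begin{proof}
We call $T_\gamma p$ a \emph{marked point} if $\gamma$ starts at $x$ and $\ell(\gamma)<r$.

\emph{Step 1: reduction of the structure group.} Let $G'\subseteq G$ be the connected Lie subgroup with Lie algebra $\fk$, and let $y\in B(r)$. The usual proof of the Chow--Rashevskii theorem \cite[Section 3.2]{ABB20} joins $y$ to all nearby points by a fixed sequence of flows of sections of $D$. The times can be taken as small as we like, and they depend smoothly on the endpoint. Parallel transport along these curves gives a smooth gauge $\tau$ near $y$ whose values are marked points.

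Two such gauges differ by the holonomy of loops of length less than $2r$, and hence by the exponential of a smooth $\fk$-valued function. In the gauge $\tau$, transport along a curve of length less than $r$ is the holonomy of a loop of length less than $3r$. By differentiation, $\tau^*\omega(D)\subseteq\fk$. These gauges therefore define a principal $G'$-subbundle $P'$ over $B(r)$, which contains the marked points and is preserved by transport along horizontal curves in $B(r)$. If $\fk=0$, then $P'$ is the required gauge. So let $k=\dim\fk\ge1$.

The norm $\|\cdot\|$ is admissible for $G'$. It defines a left-invariant distance $\rho$ on $G'$, and thus a distance $\rho(\xi,\xi a)=\rho(1,a)$ on each fiber of $P'$. Parallel transport preserves $\rho$. We will use the estimates of Section~\ref{sec:NearId} freely.

\emph{Step 2: a density on each fiber.} For $\xi\in P'$ define
$$f(\xi)=\inf_\gamma\Big(\frac{\rho(T_\gamma p,\xi)}\eps+\frac{\ell(\gamma)}r\Big),$$
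where $\gamma$ runs over the curves in $B(r)$ from $x$ to $\pi(\xi)$. This function is $1/r$-Lipschitz along lifts of horizontal curves and $1/\eps$-Lipschitz on fibers. Every point close to $\xi$ is reached from $\xi$ by a short lift followed by a small move in the fiber. Hence $f$ is continuous.

Let $\xi_0$ be a marked point in the fiber of $\xi$. Then
\begin{equation}\label{Sandwich}
\rho(\xi_0,\xi)\le\tfrac\eps2\ \Longrightarrow\ f(\xi)\le\tfrac32,\qquad\qquad f(\xi)<2\ \Longrightarrow\ \rho(\xi_0,\xi)<3\eps.
\end{equation}
The first implication is clear. For the second, there is a curve $\gamma$ with $\ell(\gamma)<2r$ and $\rho(T_\gamma p,\xi)<2\eps$. The points $T_\gamma p$ and $\xi_0$ differ by the holonomy of a loop of length less than $3r$, so $\rho(\xi_0,T_\gamma p)\le\eps$. For the same reason, two marked points in one fiber are at distance at most $\eps$.

Let $\psi$ be given by Lemma~\ref{lemma:Cutoff} for the lift of $D$ to $P'$, with $s=\frac32$ and $t=2$. Then $|d\psi(hv)|\le4|v|_g/r$ for the horizontal lift $hv$ of $v\in D$. Our density is $\psi^k$. As in \cite{JLS86}, the power keeps the constants polynomial in the dimension.

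\emph{Step 3: the center of mass.} Let $da$ be a left Haar measure on $G'$. For $\xi\in P'_y$ at distance less than $31\eps$ from a marked point, put
$$V(y)=\int_{G'}\psi(\xi a)^k\,da,\qquad\Psi(\xi)=\int_{G'}\psi(\xi a)^k\log a\,da.$$
The number $V(y)$ is positive and independent of $\xi$, and $\Psi$ is smooth on an open subset of $P'$. Fix a marked point $\xi_0\in P'_y$. If $\rho(\xi_0,\xi)\le30\eps$, then by \eqref{Sandwich} the integrands vanish unless $\|\log a\|\le66\eps$. From $\Psi(\xi e^{tu})=\int\psi(\xi a)^k\log(e^{-tu}a)\,da$ we get
\begin{equation}\label{Vertical}
\frac d{dt}\Big|_{t=0}\Psi(\xi e^{tu})=-V(y)\,\Phi_\xi u,\qquad\|\Phi_\xi-\id\|\le132\eps,
\end{equation}
where $\Phi_\xi$ is an average of the operators $\phi(-\ad\log a)^{-1}$ of \eqref{dexp}.

On the ball $\|b\|\le30\eps$, the map $b\mapsto b+\Psi(\xi_0e^b)/V(y)$ has differential $\id-\Phi_{\xi_0e^b}\,\phi(\ad b)$. Its norm is at most $(1+132\eps)(1+30\eps)-1<\frac12$. The image of $0$ has norm at most $6\eps$. So the map has exactly one fixed point in this ball, and that point has norm at most $12\eps$.

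Let $\mathcal O\subseteq P'$ be the open set of points at distance less than $14\eps$ from some marked point. Every point of $\mathcal O\cap P'_y$ has the form $\xi_0e^b$ with $\|b\|\le30\eps$. Hence $\Psi$ has exactly one zero $\sigma(y)$ in $\mathcal O\cap P'_y$. It satisfies (a), since $\xi_0$ was an arbitrary marked point. By \eqref{Vertical} and the implicit function theorem, $\sigma$ is smooth.

\emph{Step 4: the derivative.} Differentiate $\Psi\circ\sigma=0$ in a direction $v\in D_y$. Horizontal lifts are invariant under $G'$, so we obtain
$$V(y)\,\Phi_{\sigma(y)}\,\sigma^*\omega(v)=\int_{G'}\big(k\psi^{k-1}d\psi(hv)\big)(\sigma(y)a)\,\log a\,da.$$
Let $V'$ be the measure of $\{\psi>0\}\cap P'_y$. The integrand vanishes outside this set, and H\"older's inequality gives
$$\|\sigma^*\omega(v)\|\le2\cdot66\eps\cdot\frac{4k|v|_g}r\Big(\frac{V'}{V(y)}\Big)^{1/k}.$$
Normalize the measure so that the unit ball of $\fk$ has volume $1$. By \eqref{Sandwich}, we have $V'\le2^k(6\eps)^k$ and $V(y)\ge2^{-k}(\eps/2)^k$. The last factor above is thus at most $48$, which proves (b).
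\end{proof}

\subsection{Proof of Theorem~\ref{th:Uniform}}
\subsubsection{Adapted norms}
Write $\eta=c/N$, where $c\le\eps/2$, and let $s_j=2^{-j}r_0/3$ for $j\ge0$. Let $\mathcal B_j$ be the closed convex hull of all Lie monomials, of length at least one, in elements of $\eps^{-1}H(3s_j)$. This set is symmetric, is contained in $\{|u|\le\eta/\eps\}$, and satisfies $[\mathcal B_j,\mathcal B_j]\subseteq\mathcal B_j$. It is therefore the unit ball of a norm $\|\cdot\|_j$ on the subalgebra $\fk_j$ that it spans. The hypotheses of Proposition~\ref{prop:OneScale} hold for this norm with $r=s_j$.

Running through a loop twice doubles the logarithm of its holonomy. Hence $2H(3s_{j+1})\subseteq H(3s_j)$, and so $2\mathcal B_{j+1}\subseteq\mathcal B_j$. We record that
\begin{equation}\label{Doubling}
|u|\le\tfrac\eta\eps\|u\|_j\quad(u\in\fk_j),\qquad\qquad\|u\|_j\le\tfrac12\|u\|_{j+1}\quad(u\in\fk_{j+1}).
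\end{equation}
We also have
\begin{equation}\label{Brackets}
|[u_0,\dots,u_q]|\le(2/\eps)^{q+1}K_q(3s_j)\prod_i\|u_i\|_j\qquad(u_i\in\fk_j).
\end{equation}
By convexity, it suffices to prove the bound $(2/\eps)^{q+1}K_q(3s_j)$ when the $u_i$ are among the monomials that define $\mathcal B_j$. Their bracket is then a monomial of some length $m\ge q+1$. By the Jacobi identity, it is a signed sum of at most $2^m$ brackets $[v_1,\dots,v_m]$ with $v_i\in\eps^{-1}H(3s_j)$. Each of these has norm at most $\eps^{-m}\eta^{m-q-1}K_q(3s_j)$. Since $2\eta\le\eps$, the bound follows.

\subsubsection{Gluing}
Let $\sigma_j$ be the gauge on $B(s_j)$ given by Proposition~\ref{prop:OneScale}. By part (a) and \eqref{Doubling}, on $B(s_{j+1})$ we have $\sigma_{j+1}=\sigma_je^{b_j}$, where $b_j$ is a smooth $\fk_j$-valued function with $\|b_j\|_j\le48\eps$. A change of gauge is described by
\begin{equation}\label{Change}
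(\sigma_je^b)^*\omega=e^{-\ad b}\sigma_j^*\omega+\phi(\ad b)\,db.
\end{equation}
With $b=b_j$, this formula and part (b) give $\|db_j(v)\|_j\le CN|v|_g/s_j$ for $v\in D$.

Lemma~\ref{lemma:Cutoff}, applied to $\sfd(x,\cdot)$ with $s=s_{j+2}$ and $t=s_{j+1}$, gives a cutoff function $\chi_j$ with $|d\chi_j(v)|\le8|v|_g/s_j$. Define $\sigma(x)=p$ and
$$\sigma=\sigma_je^{\chi_jb_j}\qquad\text{on }B(s_{j+1})\setminus B(s_{j+2}),\quad j\ge0.$$
Near the sphere of radius $s_{j+2}$, both adjacent formulas give $\sigma_{j+1}$. So $\sigma$ is smooth on $B(s_1)\setminus\{x\}$. It is continuous at $x$ by part (a) and \eqref{Doubling}.

By \eqref{Change}, we have $\|\sigma^*\omega(v)\|_i\le CN|v|_g/s_i$ on the $i$-th annulus. For $i\ge j$, the inequality \eqref{Doubling} gives $\|\cdot\|_j\le(s_i/s_j)\|\cdot\|_i$ on $\fk_i$. We conclude that
\begin{equation}\label{AllScales}
\|\sigma^*\omega(v)\|_j\le CN|v|_g/s_j\qquad\text{on all of }B(s_{j+1})\setminus\{x\},\quad v\in D.
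\end{equation}
If $\gamma$ is a curve in $B(s_1)$, then $\sigma\circ\gamma$ is continuous, is constant on $\gamma^{-1}(x)$, and has bounded derivative elsewhere. It is thus Lipschitz. Hence \eqref{Remainder} applies, with $u=0$ on $\gamma^{-1}(x)$.

\subsubsection{The estimate}
Let $0<\ell(\gamma)\le r_0/6$, and choose $j\ge0$ with $s_{j+1}\le\ell(\gamma)<s_j$. The loop stays in $B(s_{j+1})$. By \eqref{AllScales}, the function $u=-\sigma^*\omega(\dot\gamma)$ satisfies $\|u(t)\|_j\le CN$. By \eqref{Doubling}, $|u(t)|\le Cc/\eps$, which is at most $\frac12$ if $c$ is small. Since $3s_j\le6\ell(\gamma)$, the theorem follows from \eqref{Remainder} and \eqref{Brackets}. \qed

\subsection{Proof of Theorem~\ref{th:Best}}
Inequality \eqref{BestUpper} is Theorem~\ref{th:Uniform} for $q=1$. Since $l_1=4$ and $c\le1/128$, Lemma~\ref{lemma:Obstruction} gives \eqref{BestLower}. It does so for every function of degree at most $1$, and in particular for integrals over $\disk(\gamma)$.

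It remains to compare the two integrals in the gauge $\sigma$ when $M=\R^n$. Let $x=0$ and $A=\sigma^*\omega$. Both $A$ and $dA=\sigma^*\Omega-\frac12[A,A]$ are bounded near $0$. The part of $\disk(\gamma)$ within distance $\tau$ of $0$ has area at most
$$\frac12\int_0^1\min\{|\gamma|,\tau^2/|\gamma|\}\,|\dot\gamma|\,dt=o(\tau).$$
Cutting $A$ off at scale $\tau$ and letting $\tau\to0$, we see that Stokes' formula holds for $A$. Therefore
$$\int_{\disk(\gamma)}\sigma^*\Omega-\int_\gamma A=\frac12\int_{\disk(\gamma)}[A,A].$$
With $j$ as above, the disk lies in $B(s_{j+1})$ and has area at most $s_j^2/4$. By \eqref{Brackets} and \eqref{AllScales}, the right-hand side has norm at most $CN^2K(6\ell(\gamma))$. \qed

\section{Examples}\label{sec:Examples}

\subsection{The Euclidean plane}
Let $x=0\in\R^2$ and $\Omega=\Theta\,dz_1\wedge dz_2$. Since $\dim\fh_2\le1$, we have $\kappa\ge5$. In the radial gauge, the Taylor coefficients of $\Theta$ are its symmetrized covariant derivatives. Theorem~\ref{th:Euclid} and \eqref{Cartan} then give the gauge-free formula
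\begin{multline*}
\log\Hol(\gamma)=-\int_\gamma\Big(\frac12\Theta(p)+\frac13\sum_iz_i\nabla_i\Theta(p)\\
+\frac18\sum_{i,k}z_iz_k\nabla_i\nabla_k\Theta(p)\Big)(z_1dz_2-z_2dz_1)+O(\ell(\gamma)^5).
\end{multline*}
For the connection form $(U+z_1^kV)(z_1dz_2-z_2dz_1)$, with $k\ge1$ and $[U,V]\ne0$, we get $\Theta=2U+(k+2)z_1^kV$. Here $2m_\Omega(0)=4$, while $\kappa(0)=4+k$.

\subsection{Sub-Riemannian structures}
We have $(\nu_j)=(2,3,5,8,\dots)$ for $n_1=2$ and $(\nu_j)=(3,6,14,\dots)$ for $n_1=3$. Theorem~\ref{th:SR} gives the following exponents, valid for all connections.
\begin{center}
\begin{tabular}{llccc}
Structure & Growth vector & $(\mu_1,\mu_2)$ & In \cite{GP17} & Sharp\\ \hline
Riemannian, $n=2$ & $(2)$ & $(2,3)$ & $4$ & $5$\\
Riemannian, $n\ge3$ & $(n)$ & $(2,2)$ & $4$ & $4$\\
Contact, $n=3$ & $(2,3)$ & $(3,3)$ & $6$ & $6$\\
Engel & $(2,3,4)$ & $(3,4)$ & $6$ & $7$\\
Rank $3$, $n=5$ & $(3,5)$ & $(2,3)$ & $4$ & $5$\\
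Martinet, singular point & $(2,2,3)$ & $(2,3)$ & -- & $5$
\end{tabular}
\end{center}
At singular points, $\mu_2-\mu_1$ can be arbitrarily large. Take the free nilpotent group of step $s\ge3$ on two generators, and divide it on the left by $\exp(\R[e_1,e_2])$. At the image of the identity, $(\mu_1,\mu_2)=(2,s+1)$.

\subsection{The radial gauge has no universal constant}\label{sec:RadialBad}
Let $G$ be the Heisenberg group, with $[U,V]=Z$ and the $\ell^1$-norm in this basis. Let $\chi(\varrho)$ be a smooth function which vanishes near $0$ and equals $1$ for $\varrho\ge1$. In polar coordinates $(\varrho,\vartheta)$ on $\R^2$, consider
$$A=t\chi(\varrho)\big(U\,d(\cos k\vartheta)+V\,d(\sin k\vartheta)\big),\qquad k\in\mathbb N,\quad t>0.$$
This form is in radial gauge. Modulo the center, integration by parts gives
$$\log\Hol(\gamma)=t\int_\gamma(U\cos k\vartheta+V\sin k\vartheta)\,d\chi.$$
Hence $K(r)\le Ct^2r^2$, with $C$ independent of $k$ and $t$.

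Let $\gamma$ go out along a radius to the unit circle, once around it, and back. Then $\int_{\disk(\gamma)}\Omega=\int_\gamma A=0$, while $\log\Hol(\gamma)=\Lambda_2=\pm\pi kt^2Z$. The error in the radial gauge is thus $\pi kt^2$. If $t$ is small, depending on $k$, then Theorem~\ref{th:Best} applies and gives a gauge with error at most $C't^2$, where $C'$ is independent of $k$.

\subsection{Dependence on the dimension of the group}\label{sec:Dimension}
We show that the factor $N^2$ in \eqref{BestUpper} cannot be replaced by $o(N^{1/3})$. There are closed oriented hyperbolic surfaces $M$ of genus $\mathsf g\to\infty$ with injectivity radius at least $L/C$ and diameter at most $CL$, where $L=\log\mathsf g$. Congruence covers of an arithmetic surface have these properties. See \cite{BS94} for the injectivity radius, and \cite{Bro92,Mag20} for the diameter, which is controlled by the uniform spectral gap. In what follows, constants do not depend on $\mathsf g$.

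The Voronoi cells of a maximal $1$-separated set divide $M$ into at most $C\mathsf g$ disks $\Delta$ of bounded perimeter. Let $\gamma_\Delta$ go from $x$ to $\partial\Delta$ along a shortest path, run $\lfloor L\rfloor$ times around $\partial\Delta$, and return along the same path. Choose $r_0=CL$ so that $r_0/6$ exceeds the diameter and the lengths of all these loops.

Let $G$ be the Heisenberg group of dimension $N=2k+1$, with $[U_i,V_i]=Z/k$ and the $\ell^1$-norm. Let $\alpha_1,\dots,\alpha_k$ be independent standard Gaussian vectors in the space of harmonic one-forms with the $L^2$-norm. Consider the connection form
$$A=t\sum_i\big(\alpha_iU_i+(*\alpha_i)V_i\big),\qquad\text{with}\qquad\Omega=\frac{t^2}k\sum_i(\alpha_i\wedge*\alpha_i)\,Z.$$
For two loops $\gamma,\gamma'$, we have $[\log\Hol(\gamma),\log\Hol(\gamma')]=\frac{t^2}k\sum_i\zeta_iZ$, where
$$\zeta_i=\int_\gamma\alpha_i\int_{\gamma'}*\alpha_i-\int_\gamma*\alpha_i\int_{\gamma'}\alpha_i.$$
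Up to sign, the mean of $\zeta_i$ is twice the intersection number of $\gamma$ and $\gamma'$.

A noncontractible loop of length at most $r_0$ is freely homotopic to a closed geodesic made of boundedly many arcs shorter than the injectivity radius. Two such arcs cross at most once, so $|\mathbb E\zeta_i|\le C$. On each arc, the mean value inequality gives $\int|\alpha|^2\le C\|\alpha\|_{L^2}^2$ for harmonic $\alpha$. Each of the four integrals in $\zeta_i$ is therefore a centered Gaussian of variance at most $CL$.

By Bernstein's inequality, the average of the $\zeta_i$ differs from its mean by more than $1$ with probability at most $2e^{-k/(CL^2)}$. There are at most $e^{CL}$ pairs of homotopy classes of loops of length at most $r_0$. Moreover, $\frac1k\sum_i\|\alpha_i\|_{L^2}^2$ has mean $2\mathsf g$ and variance $4\mathsf g/k$. If $k$ is the integer part of a large multiple of $L^3$, we can thus choose the $\alpha_i$ so that
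$$K(r_0)\le Ct^2,\qquad\Big|\int_M\Omega\Big|\ge t^2\mathsf g.$$
The hypothesis of Theorem~\ref{th:Best} holds for small $t$.

Since $\Omega$ is central, $\log\Hol(\gamma_\Delta)=-\lfloor L\rfloor\int_\Delta\Omega$. In any gauge $\tau$, the integrals $\int_{\gamma_\Delta}\tau^*\omega$ add up to zero. Hence some $\gamma_\Delta$ has error at least $t^2L/C$, and this is at least a constant times $N^{1/3}K(r_0)$.

\appendix
\section{Estimates in Lie groups}
Let $G$ be a Lie group whose Lie algebra carries an admissible norm $|\cdot|$.

\subsection{A neighborhood of the identity}\label{sec:NearId}
Put $\phi(z)=(1-e^{-z})/z$. Then
\begin{equation}\label{dexp}
e^{-u}\,d(e^u)=\phi(\ad u)\,du,\qquad d(e^u)\,e^{-u}=\phi(-\ad u)\,du.
\end{equation}
For $|u|\le\frac12$, the power series of $\phi$ gives
$$|\phi(\ad u)-\id|\le|u|,\qquad|\phi(\ad u)^{-1}-\id|\le2|u|.$$
On this ball, the density $|\det\phi(\ad u)|$ of left Haar measure thus lies between $2^{-\dim G}$ and $2^{\dim G}$.

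The left-invariant length distance $\rho$ of the norm satisfies $\rho(1,e^u)\le|u|$. Conversely, $|\log a|\le2\rho(1,a)$ if $\rho(1,a)<\frac14$. Indeed, along a path $e^{u(t)}$ starting at $1$, the quantity $|\dot u|$ is at most twice the speed for as long as $|u|\le\frac12$.

\subsection{The Magnus series}
Let $u\in L^\infty([0,1],\fg)$, and let $a$ solve $\dot a\,a^{-1}=u$ with $a(0)=1$. For small $u$ we have $\log a(1)=\sum_{k\ge1}\Lambda_k(u)$, where
\begin{equation}\label{Magnus}
\Lambda_k(u)=\sum_{\tau\in\mathfrak S_k}\frac{(-1)^{e(\tau)}}{k^2\binom{k-1}{e(\tau)}}\int_{1>t_1>\dots>t_k>0}[u(t_{\tau(1)}),\dots,u(t_{\tau(k)})]\,dt
\end{equation}
and $e(\tau)$ is the number of descents of the permutation $\tau$. See \cite{MP70,Str87}.

\begin{lemma}\label{lemma:Magnus}
Put $J_k=\int_{[0,1]^k}|[u(t_1),\dots,u(t_k)]|\,dt$. If $J_1=\int_0^1|u|\le\frac12$, then $\log a(1)$ exists, and for every $q\ge1$,
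$$\Big|\log a(1)-\sum_{k=1}^q\Lambda_k(u)\Big|\le J_{q+1}.$$
\end{lemma}

\begin{proof}
The permuted simplices fill the cube, so $|\Lambda_k(u)|\le J_k/k^2$. Also $J_{k+1}\le J_1J_k$. Hence the series converges to an element of norm less than $1$, and its tail is at most $J_{q+1}\sum_{k>q}k^{-2}\le J_{q+1}$. If we replace $u$ by $su$, then both $a(1)$ and $\exp\sum_ks^k\Lambda_k(u)$ are real analytic in $s\in(-2,2)$. They agree for small $s$, and hence for $s=1$.
\end{proof}

\end{document}
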